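# Tight Exponents for $k$-Means in Doubling Metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

Friggstad, Rezapour and Salavatipour proved that local search with swaps of size $d^{O(d)}\epsilon^{-O(d/\epsilon)}$ is a $(1+\epsilon)$-approximation for $k$-means in metrics of doubling dimension $d$. We determine the required swap size up to a logarithmic factor. For fixed $d\ge 2$, swaps of size $O(\epsilon^{-(d+3)}\log(1/\epsilon))$ suffice, and swaps of size $\Omega(\epsilon^{-(d+3)})$ are necessary. For sums of $q$-th powers of distances the exponent is $d+q+1$.

The decomposition behind our analysis also gives approximation schemes with running time $2^{O(\epsilon^{-d})}\,n\,\mathrm{polylog}\,n$ in doubling metrics and $2^{O(\epsilon^{-(d-1)})}\,n\,\mathrm{polylog}\,n$ in $\mathbb R^d$. Under Gap-ETH, both exponents are optimal up to a factor independent of $\epsilon$. The Euclidean bound answers a 2026 question of Cohen-Addad, Karthik, Saulpic and Schwiegelshohn.

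## 1 Introduction

Clustering summarizes a data set by a few representatives. Given clients $\mathcal X$ and candidate centres $\mathcal C$ in a metric $\delta$, we want a set $\mathcal S\subseteq\mathcal C$ of $k$ centres minimizing
$$\mathrm{cost}(\mathcal S)=\sum_{j\in\mathcal X}\delta(j,\mathcal S)^q .$$
The case $q=2$ is $k$-means and $q=1$ is $k$-median. Euclidean $k$-means with unrestricted centres reduces to this discrete form [27]. It is NP-hard in the plane [25] and APX-hard in high dimension [5], so approximation schemes are sought in bounded dimension.

**Local search.** Repeatedly exchanging a few centres gives a constant-factor approximation in every metric [4, 19, 22]. Friggstad, Rezapour and Salavatipour [18] showed that swaps of size $d^{O(d)}\epsilon^{-O(d/\epsilon)}$ give ratio $1+\epsilon$ in doubling dimension $d$. (This swap size is quoted in [10] as $(d/\epsilon)^{O(d)}$; we improve on that bound too.) Independently, Cohen-Addad, Klein and Mathieu [12] obtained swap size $\epsilon^{-O(d)}$ in $\mathbb R^d$, as well as a scheme for minor-free metrics. Jartoux and Mustafa [21] found tight swap sizes for several geometric covering and packing problems. We know of no such result for clustering in bounded dimension.

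**Faster approximation schemes.** Dynamic programming gave the first schemes for Euclidean $k$-median [2, 24], and Cohen-Addad [9] accelerated local search for Euclidean $k$-means. Cohen-Addad, Feldmann and Saulpic [10] reached time $2^{(1/\epsilon)^{O(d^2)}}\tilde O(n)$ for both problems in doubling metrics. Driemel et al. [15] obtained $2^{(d/\epsilon)^{O(d)}}\tilde O(n)$ for $k$-median, even when only the clients or only the centres are doubling.

The best bounds to date are due to Cohen-Addad, Karthik, Saulpic and Schwiegelshohn [11]. They achieve $2^{\tilde O(\epsilon^{-(d-1)})}\tilde O(n)$ in $\mathbb R^d$, with powers of $\log(1/\epsilon)$ in the exponent, and prove a $2^{\Omega(\epsilon^{-(d-1)})}$ lower bound under Gap-ETH. Their Question 1.1 asks whether $2^{O(\epsilon^{-(d-1)})}n^{O(1)}$ is attainable. For doubling metrics they note an exponent of $\tilde O(\epsilon^{-d})$, without a matching lower bound.

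### 1.1 Our results and techniques

Throughout, $q\ge1$ is fixed, $K$ is a constant depending only on $q$, $0<\epsilon\le 1/2$, and $n=|\mathcal X|+|\mathcal C|$. Our main result is the following.

**Theorem 1.** *In metrics of doubling dimension $d$, and in $\mathbb R^d$, local search with swaps of size*
$$\rho=(Kd^2)^d\,\epsilon^{-(d+q+1)}\log(1/\epsilon)$$
*is a $(1+\epsilon)$-approximation. Only the candidate centres need to have bounded dimension.*

The exponent cannot be lowered.

**Theorem 2.** *For each integer $q\ge1$ there is $c>0$ with the following property. For every integer $d\ge2$ and all small enough $\epsilon$, some instance of doubling dimension at most $d$ has a solution that is locally optimal for swaps of size $(c/\epsilon)^{d+q+1}$ and costs more than $1+\epsilon$ times the optimum.*

Our decomposition can also be used algorithmically.

**Theorem 3.** *A $(1+\epsilon)$-approximation can be found with probability at least $1/2$ in expected time*

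*(a) $2^{(Kd^2/\epsilon)^d}\,n\log^{O(1)}n$ in metrics of doubling dimension $d$;*

*(b) $2^{O_d(\epsilon^{-(d-1)})}\,n\log^{O(1)}n$ in Euclidean space $\mathbb R^d$, for $d\ge2$.*

Part (b) matches the lower bound of [11] and answers their question. Part (a) is optimal in the same sense.

**Theorem 4.** *Assuming Gap-ETH, there is $c>0$ such that for no integer $d\ge1$ does $k$-means or $k$-median in doubling dimension $d$ have an approximation scheme with running time $2^{(c/\epsilon)^d}n^{O(1)}$.*

### 1.2 Proof Outline

The exponent $d+q+1$ has two sources. First, apart from centres on which the local and global optima nearly agree, an $\epsilon^{q+1}$ fraction of the optimal centres can be deleted cheaply. This is a geometric variant of the isolation argument of [12]. Second, the interactions between the two solutions can be approximated by a graph with separators of size $O_d(\epsilon^{-d})$. The deleted centres pay for the separators once a swap has about $\epsilon^{-d}\cdot\epsilon^{-(q+1)}$ centres.

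The graph comes from a random hierarchical partition [29]. As in [10], centres that the partition treats badly are added to the comparison solution. A uniform precision would make an equal error at each of $\log(1/\epsilon)$ levels. Instead, we let the precision of each neighbourhood depend on the level at which it is cut, so that both the errors and the separator sizes form geometric series. This is in the spirit of sparsity-sensitive patching for TSP [23]. It requires cells with thin boundaries, like the dyadic cubes of [8].

For Theorem 3 we write each client's cost as a sum over scales and evaluate each term from a short sketch of the nearby open centres. The Euclidean sketch uses the square-root saving familiar from convex approximation and nearest-neighbour search [16, 3].

**Outline of the paper.** Section 2 fixes notation. Section 3 derives Theorem 1 from a structure theorem, which is proved in Section 4. Section 5 proves Theorem 3, and Section 6 proves the lower bounds.

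## 2 Notation and Preliminaries

Several clients may share a location, while candidate centres have distinct locations. A metric has doubling dimension at most $d$ if every ball is covered by $2^d$ balls of half the radius. Our upper bounds use only the following packing condition, with $d\ge1$:

$$\text{for } R\ge r,\text{ a ball of radius }R\text{ has at most }(4R/r)^d\text{ points with pairwise distances}>r. \tag{1}$$

Condition (1) holds in doubling dimension $d$ and in $\mathbb R^d$, and it passes to subsets. Conversely, it implies doubling dimension at most $3d$.

Constants in $O(\cdot)$ depend only on $q$, while those in $O_d(\cdot)$ may also depend on $d$. We assume that $\epsilon$ is below a suitable constant and prove ratio $1+O(\epsilon)$; rescaling $\epsilon$ gives the theorems. We often use
$$(x+\theta L)^q\le x^q+O(\theta)L^q\qquad(0\le x\le L,\ 0\le\theta\le2). \tag{2}$$

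> **Algorithm 1 ($\rho$-swap local search).** Start with any $k$ centres $\mathcal S$. While some cheaper set $\mathcal S'$ of $k$ centres has $|\mathcal S\setminus\mathcal S'|\le\rho$, replace $\mathcal S$ by $\mathcal S'$.

A local optimum $\mathcal S$ is also no more expensive than any $\mathcal S'$ with $|\mathcal S'|<k$ and $|\mathcal S\setminus \mathcal S'|\le\rho$, since we may put centres of $\mathcal S$ back.

When comparing solutions $\mathcal S$ and $\mathcal O$, let $\sigma(j)$ and $\sigma^*(j)$ be the centres serving $j$, at distances $\delta_j$ and $\delta_j^*$. Put $L_j=\delta_j+\delta^*_j$. For $i\in\mathcal S$, let $\phi(i)$ be a nearest centre of $\mathcal O$ and let $D_i=\delta(i,\phi(i))$. Then
$$D_{\sigma(j)}\le L_j,\qquad \sum_jL_j^q=O(\mathrm{cost}(\mathcal S)+\mathrm{cost}(\mathcal O)). \tag{3}$$

## 3 Local Search Analysis

Let $\mathcal S$ be a local optimum and $\mathcal O$ a global optimum, both of size $k$. We may assume $k\ge2$.

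### 3.1 Freeing Some Centres

**Lemma 1.** *There are an integer $\bar k\ge0$ and a solution $\mathcal O'$ such that $|\mathcal S\setminus\mathcal O'|\le\bar k$, $|\mathcal O'|=k-\lfloor\epsilon^{q+1}\bar k/6\rfloor$, and*
$$\mathrm{cost}(\mathcal O')\le\mathrm{cost}(\mathcal O)+O(\epsilon)(\mathrm{cost}(\mathcal S)+\mathrm{cost}(\mathcal O)).$$

**Proof.** For $o\in\mathcal O$, let $\nu(o)$ be a nearest other centre of $\mathcal O$, at distance $T_o$. Call $o$ *isolated* if $\phi^{-1}(o)=\{i\}$ and $D_i<\epsilon T_o$; then $i$ is its *partner*. Let $\bar k$ count the non-isolated centres. Call a client $j$ *crossing* if $\phi(\sigma(j))\ne\sigma^*(j)$. These two centres are within $2L_j$ of each other, so
$$T_{\phi(\sigma(j))},\ T_{\sigma^*(j)}\le2L_j\quad\text{for crossing }j. \tag{4}$$

We first replace every isolated $o$ by its partner $i$, which takes over the clients of $o$. A crossing client travels at most $2\epsilon L_j$ further, by (4). The non-crossing clients of $o$ are exactly the non-crossing clients of $i$. Consider the swap $\mathcal S-i+o$, sending all clients of $i$ to $o$. Local optimality, (2) and (4) give
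$$\sum_{j\text{ non-crossing},\ \sigma(j)=i}(\delta_j^q-\delta_j^{*q})\le O(\epsilon)\sum_{j:\,\sigma(j)=i}L_j^q .$$
Thus all the replacements together cost $O(\epsilon)\sum_jL_j^q$.

Next we delete centres. The non-isolated centres have $\bar k$ preimages under $\phi$ in total, so at least $\bar k/2$ of them have at most one. For such a centre $o$, every client $j$ of $o$ satisfies $T_o\le L_j/\epsilon$. For crossing $j$ this follows from (4). Otherwise $\phi^{-1}(o)=\{\sigma(j)\}$, and $\epsilon T_o\le D_{\sigma(j)}\le L_j$.

The graph with edges $o\,\nu(o)$ is 3-colourable, so at least $\bar k/6$ of these centres are independent in it. Delete the $\lfloor\epsilon^{q+1}\bar k/6\rfloor$ of them with the smallest values of $\sum_{\sigma^*(j)=o}L_j^q$. Their values sum to at most $\epsilon^{q+1}\sum_jL_j^q$.

A client of a deleted $o$ goes to $\nu(o)$, or to its partner if $\nu(o)$ is isolated. Since $T_{\nu(o)}\le T_o$, it travels at most $\delta_j^*+2T_o\le3L_j/\epsilon$. The deletions therefore cost $O(\epsilon)\sum_jL_j^q$. The resulting set $\mathcal O'$ contains all $k-\bar k$ partners, and (3) completes the proof. ∎

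### 3.2 A Sparse Exchange Graph and Balanced Groups

Given a graph and a set $P$, let $\mathrm{vc}(P)$ be the least number of vertices covering all edges with exactly one end in $P$. A *region* of a rooted tree is the set of leaves below a node. The next theorem, proved in Section 4, is the only place where the analysis uses (1).

**Theorem 5.** *Let $\mathcal S,\mathcal O\subseteq\mathcal C$ be any nonempty sets with $|\mathcal S|-|\mathcal O|=s\ge1$. There are a set $\mathcal H$, centres $a_j\in\mathcal S$ and $a_j^*\in\mathcal H$ for each client $j$, and a binary tree with leaf set $\mathcal C$, such that:*

1. *$\mathcal S\cap\mathcal O\subseteq\mathcal H\subseteq\mathcal S\cup\mathcal O$ and $|\mathcal H|\le|\mathcal S|-s/2$.*
2. *$\sum_j\big(\delta(j,a_j)^q+\delta(j,a^*_j)^q\big)\le(1+O(\epsilon))(\mathrm{cost}(\mathcal S)+\mathrm{cost}(\mathcal O))$.*
3. *Let $G$ be the graph on $\mathcal S\triangle\mathcal H$ whose edges are the pairs $a_ja_j^*$ contained in this set. Every region $B$ has $\mathrm{vc}(B)\le W$, where $W=2^{O(d)}(d^2/\epsilon)^d$ is an integer.*

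For a set $P$ of vertices of $G$, let $\mu(P)=|P\cap\mathcal S|-|P\cap\mathcal H|$. Swaps must be balanced, an issue also met in [7, 12, 18]. We combine a standard tree partition [17] with the pairing step of the alias method [30].

**Lemma 2.** *Let $N=|\mathcal S\triangle\mathcal H|$, let $r\ge4$ be an integer, and let $\Gamma=(2\lceil\log_2r\rceil+5)W$. If $|\mathcal S|-|\mathcal H|\ge2\Gamma(4N/r+2)$, then the vertices of $G$ can be partitioned into groups $P$ with $|P|\le2r$ and $\mathrm{vc}(P)\le2\Gamma\le\mu(P)$.*

**Proof.** A Boolean combination of $b$ regions has $\mathrm{vc}\le bW$, because an edge leaving it leaves one of the regions.

*Pieces.* Going up the tree, mark a node if at least $r/2$ vertices of $G$ lie below it and below no previously marked node. Mark the root, and then all lowest common ancestors of marked nodes. This makes at most $4N/r+2$ marks. The *piece* of a marked node consists of the vertices for which it is the lowest marked ancestor. A piece has fewer than $r$ vertices, and it consists of the vertices in one region minus at most two others.

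*Intervals.* Order each piece by depth-first search, visiting first the child that holds more of the piece. Entering a second child at least halves the number of vertices of the piece below. Hence each prefix is the intersection of the piece with a union of at most $\log_2r+1$ regions. Every interval of a piece therefore has $\mathrm{vc}\le\Gamma$.

*Groups.* We maintain a list of intervals, initially the pieces, whose average $\mu$-value is at least $2\Gamma$. If some $Q$ on the list has $\mu(Q)<2\Gamma$, then some $R$ has $\mu(R)>2\Gamma$. Adding a vertex changes $\mu$ by $\pm1$, so:

- if $\mu(Q)+\mu(R)\ge2\Gamma$, then $Q$ together with some prefix of $R$ has value exactly $2\Gamma$;
- otherwise, $R$ together with some prefix of $Q$ has value exactly $2\Gamma$.

Make this set a group, and keep the unused suffix on the list, even if it is empty. The list loses one interval and $2\Gamma$ in value, so the invariant is preserved. When all remaining intervals have value at least $2\Gamma$, make each of them a group. Every group consists of at most two intervals. ∎

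### 3.3 Proof of Theorem 1

Choose $r=O(W\epsilon^{-(q+1)}\log(W/\epsilon))$ with $r\ge480\,\Gamma\epsilon^{-(q+1)}$. Then $2r$ is within the bound of Theorem 1, and it suffices to treat $\rho=2r$. Take $\mathcal O'$ and $\bar k$ from Lemma 1. It is enough to show
$$\mathrm{cost}(\mathcal S)\le(1+O(\epsilon))\,\mathrm{cost}(\mathcal O'). \tag{5}$$
If $\bar k\le\rho$, this follows directly from local optimality.

Otherwise $s=k-|\mathcal O'|\ge\epsilon^{q+1}\bar k/12$. Apply Theorem 5 to $\mathcal S$ and $\mathcal O'$. We have $N\le2\bar k$ and
$$|\mathcal S|-|\mathcal H|\ge\epsilon^{q+1}\bar k/24\ge20\Gamma\bar k/r\ge2\Gamma(4N/r+2),$$
so Lemma 2 applies.

For each group $P$, let $Y$ be a minimum vertex cover of the edges leaving $P$. The *test swap* of $P$ closes $(P\cap\mathcal S)\setminus Y$ and opens $(P\cup Y)\cap\mathcal H$. It closes at most $\rho$ centres. It opens no more than it closes, because $|Y|\le\mu(P)$. The test swaps have three further properties:

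- Each centre of $\mathcal S$ is closed at most once, and no centre of $\mathcal S\cap\mathcal H$ is closed.
- Each centre of $\mathcal H$ is open after at least one swap.
- If a swap closes $a_j$, then $a^*_j$ is open after it. Indeed, either $a_j^*\in\mathcal S\cap\mathcal H$, or $a_ja_j^*$ is an edge with $a_j\in P\setminus Y$, which forces $a_j^*\in P\cup Y$.

Fix a client $j$. Select the swap that closes $a_j$ or, if there is none, any swap after which $a_j^*$ is open. In the selected swap, send $j$ to $a_j^*$. If a different swap closes $\sigma(j)$, send $j$ to $a_j$ in that swap. In all other swaps, leave $j$ at $\sigma(j)$.

Since $\delta(j,a_j)\ge\delta_j$, the total change in the cost of $j$ is at most $\delta(j,a_j^*)^q+\delta(j,a_j)^q-2\delta_j^q$. No test swap improves $\mathcal S$. Summing over clients and using property 2 gives
$$0\le(1+O(\epsilon))(\mathrm{cost}(\mathcal S)+\mathrm{cost}(\mathcal O'))-2\,\mathrm{cost}(\mathcal S),$$
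which implies (5). ∎

### 3.4 Running Time

As in [4], accepting only swaps that reduce the cost by a factor $1-\epsilon/k$ makes the number of iterations polynomial in the input size. Lemma 1 and Section 3.3 each use at most $k$ swaps, so this adds only $O(\epsilon)\mathrm{cost}(\mathcal S)$ to the error.

## 4 The Partitioning Scheme: Proof of Theorem 5

Let $V$ be a finite metric satisfying (1), and let $\ell_0\le\ell_1$ be integers. Let $\tau$ be the least integer with $2^\tau\ge d^2/\epsilon$.

### 4.1 Blocks, Cells and Sites

**Step 1: Blocks.** For each level $\ell$ from $\ell_0-5-2\tau$ to $\ell_1+\tau$, choose *hubs* in $V$ that are more than $2^{\ell-2}$ apart and cover $V$ within distance $2^{\ell-1}$. Attach each point to a lowest-level hub covering it, and each hub to a hub of the next level covering it.

A *block* of level $\ell$ is a nonempty set $y$ consisting of all points with a given level-$\ell$ ancestor $u_y$. Blocks are deterministic and nested, and $y$ lies within distance $2^\ell$ of $u_y$. By (1), a set of diameter at most $R$, where $R\ge2^\ell$, meets at most $(32R/2^\ell)^d$ blocks of level $\ell$.

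**Step 2: Cells.** For each $m\in[\ell_0,\ell_1+\tau]$, put a ball with an independent random radius in $[2^m,2^{m+1}]$ around the hub of each level-$m$ block. Assign each point to the first such ball containing it, in a fixed order. Two points lie in the same *cell* of level $m$ if they are assigned to the same ball at every level $m'\ge m$. These cells have diameter at most $2^{m+2}$. The cells of level $\ell_0-1$ are the singletons.

At most $J=2^{O(d)}$ balls of level $m$ can meet a given set of diameter at most $2^m$. Let $\lambda=1+\ln J$. Following [1], draw the radius $2^m(1+x)$ with $x\in[0,1]$ of density proportional to $e^{-\lambda x}$. However, we condition on the radius being thin. A radius $R$ at hub $u$ is *thin* if, for all $0\le t<\tau$,
$$\#\{y\text{ of level }m-t-5:\ |\delta(u,u_y)-R|\le2^{m-t+2}\}\le2^{c_0d}\,2^{(d-3/4)t}, \tag{6}$$
where $c_0$ is a sufficiently large absolute constant.

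The cells form a tree under a common root. Replace each branching by a balanced binary tree. Every region is then either a union of top-level cells, or a union of level-$m$ cells inside one cell of level $m+1$. In the latter case we call it a *region of level $m$*; its diameter is at most $2^{m+3}$.

**Step 3: Sites.** Let $\ell\in[\ell_0,\ell_1]$ and let $y$ be a block of level $\ell-5$. Let $N(y)$ be the union of the blocks of that level that come within distance $2^{\ell+1}$ of $u_y$. All of $N(y)$ is within distance $2^{\ell+2}$ of $u_y$.

A *site* of level $\ell$ is a pair $v=(y,C)$, where $C$ is a cell of level $\ell+\tau$ meeting $N(y)$. Its *domain* is $X_v=N(y)\cap C$.

Let $t_v$ be the least $t\in[0,\tau]$ such that $N(y)$ lies in one cell of level $\ell+t$. If there is none, call $y$ *broken* and put $t_v=\tau$. Define
$$p_v=\tau-\Big\lfloor\Big(1-\frac1{2d}\Big)t_v\Big\rfloor,\qquad h_v=2^{\ell-5-p_v}. \tag{7}$$
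The *fine blocks* of $v$ are the blocks of level $\ell-5-p_v$ in $N(y)$. Note that $t_v$ and $p_v$ depend on $y$ but not on $C$.

### 4.2 Properties of the Partitioning Scheme

**Lemma 3.** *Before conditioning, a radius is thin with probability at least $1-e^{-\lambda}$. A fixed set of diameter $\Delta$ meets more than one cell of level $m$ with probability $O(d\Delta/2^m)$.*

**Proof.** Only $2^{O(d)}2^{dt}$ blocks can be counted in (6). The density of $x$ is at most $2\lambda$, so each is counted with probability $O(\lambda2^{-t})$. For large $c_0$, Markov's inequality shows that (6) fails with probability at most $e^{-\lambda}2^{-t/4}/8$. Summing over $t$ proves the first claim.

For the second claim, let $X$ have diameter $\Delta\le2^m$, and consider the balls of level $m$. Let $\alpha_u$ be the probability that the ball at $u$ meets $X$. The ball meets $X$ without containing it only if its radius lies in $[\delta(u,X),\delta(u,X)+\Delta)$.

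Before conditioning, the density of $x$ at $x_0$ is at most $\lambda(\Pr[x\ge x_0]+2e^{-\lambda})$. Conditioning multiplies a probability by at most $2$, and lowers it by at most $e^{-\lambda}$. So the ball meets $X$ without containing it with probability at most
$$2\lambda\Delta2^{-m}(\alpha_u+3e^{-\lambda}).$$

Only the first ball meeting $X$ can cause a split. Weighted by the probability that no earlier ball meets $X$, the $\alpha_u$ sum to at most $1$. Also $Je^{-\lambda}\le1$. Thus level $m$ splits $X$ with probability at most $8\lambda\Delta2^{-m}$. Now sum over the levels $m'\ge m$. ∎

For a fixed block $y$, Lemma 3 gives $\Pr[t_v\ge t]=O(d2^{-t})$. Consequently
$$\Pr[y\text{ is broken}]=O(\epsilon),\qquad \mathbf E[2^{-p_v}]\le2^{-\tau}\sum_{t\ge0}O(d)\,2^{-t/(2d)}=O(\epsilon). \tag{8}$$

A site *straddles* a region $B$ if its domain meets both $B$ and $V\setminus B$. No site straddles a union of top-level cells. If $B$ has level $m$, a straddling site of level $\ell$ is *low* when $\ell\le m$ and *high* otherwise.

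**Lemma 4.** *Let $B$ be a region of level $m$.*

*(a) The low sites can be divided into classes indexed by pairs $(\ell,m')$ with $\ell\le m\le m'<\ell+\tau$. Writing $t=m'-\ell$, the class $(\ell,m')$ consists of at most $2^{O(d)}2^{(d-3/4)t}$ sites, all of level $\ell$ and with $t_v\ge t$. In Euclidean $\mathbb R^d$ it has $O_d(2^{(d-1)(m-\ell)})$ sites.*

*(b) Every high site $(y,C)$ has $B\subseteq C$, and there are $2^{O(d)}$ high sites per level.*

**Proof.** Let $(y,C)$ be a straddling site of level $\ell$. Its domain meets two cells of level $m$, so $\ell+\tau>m$. Hence $C\supseteq B$, and the site is determined by $y$. Part (b) now follows from (1).

For a low site, two points of $N(y)$ are assigned to different balls at some level $m'\in[m,\ell+\tau)$. Put the site in class $(\ell,m')$; then $t_v\ge t$. One of these two balls contains part but not all of $N(y)$, so $y$ is counted in (6) for that ball. Since $N(y)$ meets $B$, there are only $2^{O(d)}$ possibilities for the ball. This gives the first bound.

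In $\mathbb R^d$, the hubs $u_y$ counted for one ball are $\Omega(2^\ell)$ apart. They lie in a spherical shell of width $O(2^\ell)$ and in a ball of radius $O(2^m)$. By convexity, the part of any sphere inside a ball of radius $O(2^m)$ has area $O_d(2^{(d-1)m})$. Comparing volumes gives the second bound. ∎

**Lemma 5.** *For a suitable $W=2^{O(d)}2^{d\tau}$, every region $B$ of level $m$ satisfies the following. Its low sites have at most $W/4$ fine blocks in total, and $B$ meets at most $W/4$ blocks of level $m-4-\tau$. Every fine block of a high site is a union of blocks of that level.*

**Proof.** A site with $t_v\ge t$ has at most $2^{O(d)}2^{dp_v}\le2^{O(d)}2^{d\tau-(d-1/2)t}$ fine blocks. By Lemma 4, a class therefore contributes at most $2^{O(d)}2^{d\tau}2^{-t/4}$. At most $t+1$ classes have a given $t$, and $\sum_t(t+1)2^{-t/4}=O(1)$. The other claims follow from Step 1 and $p_v\le\tau$. ∎

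### 4.3 The Hybrid Solution

The next lemma adapts the treatment of badly cut centres in [10]. Its pairing of centres is similar to those in [19, 18].

**Lemma 6.** *Fix nonempty $\mathcal S,\mathcal O\subseteq V$ with $|\mathcal S|-|\mathcal O|=s\ge0$. There is a set $\mathcal H$, depending on the cells, with $\mathcal S\cap\mathcal O\subseteq\mathcal H\subseteq\mathcal S\cup\mathcal O$, such that:*

*(a) Each $o\in\mathcal O$ lies in $\mathcal H$ with probability $1-O(\epsilon)$.*

*(b) With probability at least $1/2$, $|\mathcal H|\le|\mathcal S|-s/2$. If $s=0$, this always holds.*

*(c) For every $i\in\mathcal S$ and $\ell\in[\ell_0,\ell_1]$ with $2^\ell\ge D_i$, the level-$(\ell+\tau)$ cell of $i$ contains a centre of $\mathcal H$ within distance $2D_i$ of $i$.*

**Proof.** For $o\in\phi(\mathcal S)$, let $\pi(o)$ be a centre of $\phi^{-1}(o)$ nearest to $o$. Extend $\pi$ to a fixed injection $\mathcal O\to\mathcal S$.

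Put $i\in\mathcal S$ in $Z$ if, for some $\ell$ as in (c), the ball of radius $2D_i$ around $i$ meets two cells of level $\ell+\tau$. Lemma 3, applied to the least such $\ell$, gives $\Pr[i\in Z]=O(\epsilon)\le1/4$. Define
$$\mathcal H=Z\cup\{o\in\mathcal O:\pi(o)\notin Z\}.$$

Part (a) is immediate. A centre $i\in\mathcal S\cap\mathcal O$ has $\pi(i)=i$, so it lies in $\mathcal H$. We have $|\mathcal H|\le|\mathcal O|+|Z\setminus\pi(\mathcal O)|$, and the last term has mean at most $s/4$. This proves (b).

In (c), if $i\in Z$, use $i$ itself. Otherwise, $\mathcal H$ contains $\phi(i)$ or $\pi(\phi(i))$. Both are within distance $2D_i$ of $i$, and hence in its cell. ∎

### 4.4 Proof of Theorem 5

Apply the scheme to $V=\mathcal C$, with $[\ell_0,\ell_1]$ containing all the levels chosen below. Take $\mathcal H$ from Lemma 6, and fix a linear order on $\mathcal C$.

If $L_j=0$, put $a_j=a_j^*=\sigma(j)$. Otherwise choose $\ell$ with $2L_j\le2^\ell<4L_j$, and let $v=(y,C)$ be the level-$\ell$ site with $\sigma(j)\in y\cap C$. Choose a centre $z_j$ as follows.

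- If $\sigma^*(j)\in\mathcal H\cap X_v$, put $z_j=\sigma^*(j)$. This happens whenever $\sigma^*(j)\in \mathcal H$ and $y$ is not broken, so it has probability $1-O(\epsilon)$.
- Otherwise, let $z_j$ be the centre given by Lemma 6(c) for $\sigma(j)$. It lies in $\mathcal H\cap X_v$, within distance $3L_j$ of $j$.

Let $a_j$ be the first centre of $\mathcal S\cap C$ in the fine block of $\sigma(j)$. Let $a_j^*$ be the first centre of $\mathcal H\cap C$ in the fine block of $z_j$.

Fine blocks have diameter at most $2h_v\le2^{-p_v}L_j$. By (2) and (8),
$$\delta(j,a_j)^q+\delta(j,a_j^*)^q\le\delta_j^q+\delta_j^{*q}+E_j,\qquad E_j\ge0,\quad\mathbf E[E_j]=O(\epsilon)L_j^q .$$
With probability at least $2/3$, the sum $\sum_jE_j$ is at most three times its mean. By (3) and Lemma 6(b), some outcome has both properties 1 and 2.

Property 3 holds for every outcome. An edge $a_ja_j^*$ leaving a region $B$ of level $m$ comes from a straddling site. We cover it by its end in $B$.

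For a low site, this end is determined by the site, a fine block, and the choice of $\mathcal S$ or $\mathcal H$. There are at most $W/2$ such ends.

For a high site we have $B\subseteq C$. So the end is also the first centre of $\mathcal S\cap B$, or of $\mathcal H\cap B$, in its block of level $m-4-\tau$. There are at most $W/2$ such ends as well. ∎

## 5 Near-Linear Time: Proof of Theorem 3

Now $V$ consists of the locations of all clients and candidates. Distance queries and arithmetic take unit time. We use two results for doubling dimension $O(d)$:

- A point set can be maintained under insertions, deletions and 2-approximate nearest-neighbour queries in time $2^{O(d)}\log n$ per operation [13].
- A constant-factor approximation for $k$-centre can be found in expected time $2^{O(d)}n\log n$ [20].

Let $\mathcal O$ be optimal, with cost $\mathrm{OPT}$. We describe a *round* that turns any $k$ centres $\mathcal S$ into $k$ centres $\mathcal S'$ with
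$$\mathbf E[\mathrm{cost}(\mathcal S')]\le\mathrm{OPT}+O(\epsilon)\,\mathrm{cost}(\mathcal S). \tag{9}$$

This suffices. Approximate $k$-centre on the clients, move each chosen point to an approximately nearest candidate, and pad to size $k$. The maximum client distance is then within a constant factor of the best possible, so the cost is $O(n)\mathrm{OPT}$. After $O(\log n)$ rounds the expected cost is $(1+O(\epsilon))\mathrm{OPT}$. Markov's inequality, applied to the excess over $\mathrm{OPT}$, finishes the proof.

In a round, let $\sigma(j)$ be a 2-approximate nearest centre of $\mathcal S$, at distance $\delta_j$. The bounds (3) remain valid. Put $U=\sum_j\delta_j^q$, so that $\mathrm{OPT}\le U\le2^q\,\mathrm{cost}(\mathcal S)$. We may assume $U>0$.

Let $\ell_0$ be the largest integer with $n2^{\ell_0q}\le\epsilon U$, and let $\ell_1$ be the smallest with $2^{\ell_1}\ge24U^{1/q}$. Then $2^{\ell_1}\ge12L_j$ for all $j$. Apply the scheme of Section 4 with these levels.

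### 5.1 A Surrogate Cost

Let $v=(y,C)$ be a site of level $\ell$ and let $T\subseteq\mathcal C$. Write $A=T\cap X_v$, and let $\hat A$ be the set of hubs of the fine blocks meeting $A$. We need a *sketch* $\kappa_v(T)$, depending only on $\hat A$, with three properties.

- **(K1)** The sketch of $T\cup T'$ can be computed from those of $T$ and $T'$.
- **(K2)** For each $x\in y$, the sketch yields an estimate $e_v(x,T)$ with
$$\delta(x,A)\le e_v(x,T)\le\max\{\delta(x,A)+4h_v,\ 2^{\ell-1}\}.$$
- **(K3)** Each sketch has $O(W)$ bits. For every region $B$, the tuple of sketches of the sites straddling $B$ takes $2^{O(W)}$ values as $T$ ranges over subsets of $B$.

For part (a), take $\kappa_v(T)=\hat A$ and $e_v(x,T)=\delta(x,\hat A)+h_v$. Properties (K1) and (K2) are clear. For (K3), use Lemma 5. The low sites need at most $W/4$ bits together. The sketches of all high sites are determined by which blocks of level $m-4-\tau$ meet $T$.

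For a client $j$ and a level $\ell\in[\ell_0,\ell_1]$, define a site $v(j,\ell)=(y,C)$ as follows. The block $y$ contains $j$. The cell $C$ contains $\sigma(j)$ if $\delta_j\le2^\ell$, and contains $j$ otherwise. In either case the point used lies in $N(y)$, so $X_v=N(y)$ unless $y$ is broken.

For $\ell<\ell_1$ put
$$g_\ell(x)=\min\{\max\{x,2^{\ell-1}\},2^\ell\}^q-2^{(\ell-1)q}.$$
Put $g_{\ell_1}(x)=0$ for $x\le2^{\ell_1-1}$, and $g_{\ell_1}(x)=\infty$ otherwise. The surrogate cost is
$$\Phi(T)=\sum_j\sum_{\ell=\ell_0}^{\ell_1}g_\ell\big(e_{v(j,\ell)}(j,T)\big).$$

**Lemma 7.** *Every $T$ has $\mathrm{cost}(T)\le\Phi(T)+\epsilon U$. The set $\mathcal H$ of Lemma 6 has at most $k$ centres and satisfies $\mathbf E[\Phi(\mathcal H)]\le\mathrm{OPT}+O(\epsilon)U$.*

**Proof.** The functions $g_\ell$ are nondecreasing. By telescoping, $x^q\le2^{\ell_0q}+\sum_\ell g_\ell(x)$. Every estimate for $j$ is at least $\delta(j,T)$, which proves the first claim.

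Now fix $j$ and $\ell$, and write $v=v(j,\ell)=(y,C)$ and $e=e_v(j,\mathcal H)$.

**Case $2^\ell\ge12L_j$.** Lemma 6(c) gives a centre of $\mathcal H\cap X_v$ within distance $3L_j\le2^{\ell-2}$ of $j$. By (K2), $e\le2^{\ell-1}$, so $g_\ell(e)=0$. This case includes $\ell=\ell_1$.

**Case $2^\ell<12L_j$.** We always have $g_\ell(e)\le2^{\ell q}$. With probability $1-O(\epsilon)$, the block $y$ is not broken and $\sigma^*(j)\in\mathcal H$. In that event,
$$g_\ell(e)\le g_\ell(\delta_j^*)+4q\,2^{\ell(q-1)}h_v .$$
If $\delta_j^*>2^\ell$, this holds because $g_\ell(\delta_j^*)$ is the maximum of $g_\ell$. Otherwise $\sigma^*(j)\in X_v$, and it follows from (K2) because $g_\ell$ is $q2^{\ell(q-1)}$-Lipschitz. By (8),
$$\mathbf E[g_\ell(e)]\le g_\ell(\delta_j^*)+O(\epsilon)2^{\ell q}.$$

Summing over $\ell$ gives at most $\delta_j^{*q}+O(\epsilon)L_j^q$. Now sum over $j$ and use (3). ∎

### 5.2 The Dynamic Program

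The hubs are constructed greedily with the data structure of [13]. Nearby hubs are listed by repeatedly querying and deleting, and then reinserting. Thin radii are found by rejection sampling. There are $O(\log(dn/\epsilon))$ levels, and each point lies in $2^{O(d)}$ domains per level. So all cells and sites can be built within the claimed time.

Group the terms of $\Phi$ by site, writing $\Phi(T)=\sum_vf_v(\kappa_v(T))$. Tabulate all the functions $f_v$, in total time $2^{O(W)}n\log n$. A site is *settled* in a region if the region contains its domain. As in [15], we evaluate each term at the lowest node where this is possible.

Suppress unary nodes. The tree then has fewer than $2n$ nodes, and its height is at most some $D=O(d\log(dn/\epsilon))$. An entry at a region $B$ represents a set $T\subseteq B\cap\mathcal C$ and records:

- the sketches of $T$ at all sites straddling $B$;
- an upper bound on the sum of $f_v(\kappa_v(T))$ over the sites settled in $B$;
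- the size of $T$, and back pointers.

A leaf has at most two entries. At an internal node, combine every pair of entries from the two children using (K1), and add the costs of the newly settled sites. At every node, round each bound up to the form $(\epsilon U/n)(1+\epsilon/D)^b$ with an integer $b\ge0$, and discard infinite bounds. Among entries with equal sketches and equal bound, keep one with the fewest centres.

The contribution of $T$ to unsettled sites is determined by its recorded sketches. By induction on the tree, the root therefore has an entry with at most $|\mathcal H|\le k$ centres and bound at most
$$(1+\epsilon/D)^{D+1}(\Phi(\mathcal H)+2\epsilon U).$$
Return the root entry of least bound among those with at most $k$ centres, padded to size $k$. Lemma 7 gives (9).

Finite values of $\Phi$ are $O(nU)$, so only $O((D/\epsilon)\log(n/\epsilon))$ rounded bounds occur. By (K3), each table has $2^{O(W)}\log^{O(1)}n$ entries. By Lemma 4, each combination involves $2^{O(W)}\log n$ sites. A round thus takes expected time $2^{O(W)}n\log^{O(1)}n$, which proves part (a). ∎

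### 5.3 The Euclidean Case

For part (b) we change only the precision and the sketch, so that (K3) holds with $W=O_d(2^{(d-1)\tau})$. Replace $p_v$ in (7) by
$$p_v=\lceil3(\tau-t_v)/2\rceil\le2\tau .$$
The bound (8) still holds, since $\sum_{t\le\tau}O(d2^{-t})2^{-3(\tau-t)/2}=O(d2^{-\tau})$.

Write $R=2^{\ell-5}$ and $h=h_v$. The *probes* of $v$ are the hub $u_y$ together with a $\sqrt{hR}$-dense subset of the sphere of radius $4R$ around $u_y$. We need $O_d(2^{(d-1)p_v/2})$ probes.

For each probe $z$, the sketch stores $\lceil\delta(z,\hat A)/h\rceil$, which is $\infty$ if $A$ is empty. This takes $O(p_v+1)$ bits per probe. Sketches combine by coordinatewise minimum, giving (K1). Define
$$e_v(x,T)=\min_z\big(\|x-z\|+h\lceil\delta(z,\hat A)/h\rceil\big)+h .$$

**Verifying (K2).** We have
$$\delta(x,A)\le e_v(x,T)\le\min_z(\|x-z\|+\delta(z,A))+3h.$$
Let $i$ be the point of $A$ nearest to $x$, and recall that $\|x-u_y\|\le R$. If $\|x-i\|\le8R$, the probe $u_y$ gives $e_v(x,T)\le13R<2^{\ell-1}$.

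Otherwise the segment $xi$ crosses the sphere at a point $w$ that is at distance at least $3R$ from both ends. Take a probe $z$ with $\|z-w\|^2\le hR$. Apply $\sqrt{b^2+\xi}\le b+\xi/(2b)$ to both $\|x-z\|$ and $\|z-i\|$. The terms linear in $z-w$ cancel, leaving
$$\|x-z\|+\|z-i\|\le\|x-i\|+\frac{\|z-w\|^2}{2\|x-w\|}+\frac{\|z-w\|^2}{2\|w-i\|}\le\|x-i\|+\frac h3 .$$

**Verifying (K3).** A site with $t_v\ge\tau-b$ uses $O_d((b+1)2^{3(d-1)b/4})$ bits. Let $B$ have level $m$. Index the class $(\ell,m')$ of Lemma 4 by $b=\tau-(m'-\ell)$ and $b'=m'-m$, so that $m-\ell=\tau-b-b'$. The number of bits used by all low sites is at most
$$O_d\big(2^{(d-1)\tau}\big)\sum_{b,b'\ge0}(b+1)\,2^{-(d-1)(b/4+b')}=O_d\big(2^{(d-1)\tau}\big).$$

The $O_d(\tau)$ high sites of level at most $m+2\tau$ use $O_d(\tau^22^{3(d-1)\tau/4})=O_d(2^{(d-1)\tau})$ bits. The sketches of all higher sites are determined by which of the $O_d(1)$ blocks of level $m-5$ meeting $B$ contain a point of $T$.

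Lemma 7 and Section 5.2 now apply unchanged, proving part (b). ∎

## 6 Lower Bounds

Both constructions perturb an ultrametric. Consider a rooted tree in which each node has at most $2^d$ children. Each internal node has a positive *scale*, at most half that of its parent. The *base distance* between two leaves is the scale of their lowest common ancestor.

**Lemma 8.** *Shorten some base distances, each by at most half the smaller of the scales of the two leaves' parents. Suppose that whenever $x$ is the lowest common ancestor of a shortened pair, its internal children have at most a quarter of its scale. Then the result is a metric of doubling dimension at most $d$.*

**Proof.** Let $a,b,c$ be distinct leaves, and let $\Delta$ be the scale of the parent of $b$. The base distances $ab$ and $bc$ are both at least $\Delta$, and the larger is at least the base distance $ac$. Together they are shortened by at most $\Delta$. Hence the triangle inequality holds.

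Take a ball of radius $2R$ with at least two points, and let $x$ be the lowest common ancestor of its points. The scale of $x$ is at most $2R$, or at most $4R$ if $x$ is the lowest common ancestor of a shortened pair. In either case, the leaves below each child of $x$ have diameter at most $R$. ∎

A *test* is a client of weight $w$ whose least base distance to a candidate is $\Delta$, and whose distance to some candidates at that base distance, its *targets*, is shortened by $\xi$. It is *satisfied* if a target is open. Its *penalty* is $w(\Delta^q-(\Delta-\xi)^q)$.

An unsatisfied test costs at least its penalty more than a satisfied one. Equality holds if some open centre is at base distance $\Delta$. We also have
$$w\Delta^q\le(\Delta/\xi)\cdot\text{penalty}. \tag{10}$$

### 6.1 Proof of Theorem 2

The idea is that an expander forces about $\epsilon^{-d}$ centres to move together, and each of them drags along a tree of $\epsilon^{-(q+1)}$ further centres.

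Fix an integer $g\ge1$, and put $M=2^{dg}$ and $A=g(q+1)$. For an absolute rational constant $\alpha\in(0,1/4]$, there is a 3-regular graph on $M$ vertices in which every set $I$ of at most $M/2$ vertices has at least $\alpha|I|$ outgoing edges [6].

Make each vertex the root of a complete binary tree of depth $A$, its *tail*. Each tail vertex $v$ has a pair of candidates $s_v,o_v$, and $k$ is the number of pairs. A *link* from $v$ to $v'$ is a test with targets $s_v$ and $o_{v'}$. All weights below are rational, so they can be replaced by multiplicities.

**Tails.** Put $\Delta_z=4^{-z-1}2^{-\lfloor z/(q+1)\rfloor}$. A tail vertex $v$ of depth $z$ corresponds to a node $x_v$ of scale $4^{-z}$ in the metric tree. This node has the following children.

- A node of scale $\Delta_z$ with three leaves: $s_v$, $o_v$ and an *anchor* client. The anchor's weight $w$ satisfies $w(4^{-zq}-\Delta_z^q)=4$. So the anchor pays at least $4$ extra if both $s_v$ and $o_v$ are closed.
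- If $z<A$, the nodes $x_{v'}$ for the two children $v'$ of $v$.
- If $z<A$, a node of scale $4^{-z-1}$ whose two leaves are links from $v$ to its children.

A link into depth $z$ has shortening $\Delta_z/2$ and penalty $2^{-z}$.

**The top.** The root of the metric tree has scale $2^{g+3}$. Below it are two complete $2^d$-ary trees, of heights $g$ and $g+1$, with scale $2^b$ at height $b$. The $M$ bottom nodes of the first are the nodes $x_v$ of the tail roots.

The second has at least $4M$ leaves. They hold the following tests, all with shortening $1/8$; unused leaves are removed.

- For each expander edge, a link of penalty $1$ in each direction.
- For each tail root $v$, a test of penalty $\alpha$ with the single target $o_v$.

Lemma 8 shows that the doubling dimension is at most $d$.

**The gap.** Let $\mathcal S$ consist of all the $s_v$, and $\mathcal O$ of all the $o_v$. Both satisfy every link, so $\mathrm{cost}(\mathcal S)-\mathrm{cost}(\mathcal O)=\alpha M$.

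Consider their cost in one tail. By (10), the $2^z$ links into depth $z$ cost at most $32\cdot2^{z/(q+1)}$ together. Each of the $2^z$ anchors at depth $z$ costs at most $8(4^z\Delta_z)^q\le8\cdot2^{-zq/(q+1)}$. Summing over $z\le A$ gives $O(2^g)$ per tail. Each test at the top also costs $O(2^g)$. Hence, for some $c_1=c_1(q)>0$,
$$\mathrm{cost}(\mathcal S)\ge(1+c_12^{-g})\,\mathrm{cost}(\mathcal O).$$

**Local optimality.** Let $T$ consist of $k$ centres with $|T\setminus\mathcal S|\le\rho:=M2^A/4$. It has as many empty pairs as fully open pairs. Open $s_v$ in each empty pair, saving at least $4$. Close $o_v$ in each full pair, losing at most $4$, since the tests targeting $o_v$ have total penalty at most $4$. We may therefore assume that $T$ has exactly one centre from each pair.

Call $v$ *flipped* if $o_v\in T$; at most $\rho$ vertices are flipped. Let $I$ be the set of flipped tail roots. Then $\mathrm{cost}(T)-\mathrm{cost}(\mathcal S)$ equals the total penalty of the links from flipped to unflipped vertices, minus $\alpha|I|$.

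If $|I|\le M/2$, expansion makes this difference nonnegative. Otherwise the tails of $I$ have more than $M2^A/2$ leaves, of which at least $M2^A/4$ are unflipped. The path from the tail root to each such leaf contains an unsatisfied link. A link of penalty $2^{-z}$ lies above only $2^{A-z}$ leaves. So the total penalty is at least $M/4\ge\alpha|I|$.

Thus $\mathcal S$ is locally optimal for $\rho=2^{g(d+q+1)}/4$. Taking the largest $g$ with $c_12^{-g}>\epsilon$ proves the theorem. ∎

### 6.2 Proof of Theorem 4

We use Gap-ETH [14, 26] in its bounded-occurrence form, which follows by the linear-size reduction of [28]. It asserts that there are constants $\beta,\gamma\in(0,1)$ and $b$ for which no randomized algorithm solves the following problem in time $O(2^{\beta m})$. Given a 3-CNF formula with $m$ clauses, each variable occurring at most $b$ times, decide whether it is satisfiable or every assignment violates at least $\gamma m$ clauses.

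Let $k\le3m$ be the number of variables, and take the literals as candidates. Each clause becomes a unit-weight test whose targets are its literals. Each variable becomes a unit-weight test whose targets are its two literals.

Let $g$ be the least integer with $2^{dg}\ge6m$. Below a root of scale $2^{g+2}$, place two complete $2^d$-ary trees of height $g$, with scale $2^a$ at height $a$. Put the candidates at leaves of one tree and the tests at leaves of the other. Use shortening $1$. Lemma 8 applies.

If the formula is satisfiable, some $k$ centres satisfy all tests. Suppose instead that every assignment violates at least $\gamma m$ clauses, and take any $k$ centres. Let $u$ clause tests and $u'$ variable tests be unsatisfied. Then exactly $u'$ variables have both literals open. An assignment that follows the open literal wherever it is unique violates at most $u+bu'$ clauses. Hence $u+u'\ge\gamma m/b$.

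There are at most $4m$ tests, and $2^g\le12m^{1/d}$. By (10), the optimal costs in the two cases differ by a factor greater than $1+\epsilon$, where $\epsilon=c_2m^{-1/d}$ for an absolute constant $c_2>0$. A scheme as in the theorem would distinguish the cases in time $2^{(c/c_2)^dm}m^{O(1)}$. For $c<\beta c_2$ this contradicts Gap-ETH. ∎

## 7 Conclusion

In doubling metrics, the swap size needed by local search has exponent exactly $d+3$ for $k$-means and $d+2$ for $k$-median. Under Gap-ETH, the best running time of an approximation scheme has exponent $\Theta_d(\epsilon^{-d})$ in doubling metrics and $\Theta_d(\epsilon^{-(d-1)})$ in $\mathbb R^d$.

Three questions remain. First, Theorems 1 and 2 differ by a factor $\log(1/\epsilon)$, which arises only in Lemma 2. Second, the instances of Theorem 2 are not Euclidean, so smaller swaps may suffice in $\mathbb R^d$. Third, our local search analysis does not cover the non-uniform opening costs treated in [18].
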